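\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{The stable direct image of a morphism of noetherian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coh}{coh}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\def\la{\lambda}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\OO{{\mathcal O}}
\def\T{{\mathcal T}}
\def\bbX{\mathbb X}
\def\bbY{\mathbb Y}
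\def\bbZ{\mathbb Z}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}
\def\bfL{\mathbf L}
\def\bfR{\mathbf R}
\def\bfS{\mathbf S}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}

\begin{document}

\begin{abstract}
We determine the morphisms of separated noetherian schemes that induce
an equivalence of stable derived categories, solving a problem of
Krause. They are the morphisms that are bijective on singular points
and identify the completed local rings at these points. We also
determine when the induced functor is fully faithful. For singularity
categories this gives a converse, for functors induced by morphisms,
to Orlov's theorem on formal completions. The method applies to
homomorphisms of finite groups as well.
\end{abstract}
\maketitle

\section{Introduction}

Fix a separated noetherian scheme $\bbX$. Its \emph{stable derived
category} $\bfS(\bbX)$, introduced by Krause \cite{K}, is the homotopy
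category of acyclic complexes of injective quasi-coherent sheaves. It
is compactly generated, and up to direct summands its compact objects
form the singularity category
$$\bfD_\sg(\bbX)=\bfD^b(\coh\bbX)/\bfD^\perf(\coh\bbX)$$
of Buchweitz \cite{Bu} and Orlov \cite{O1}. One advantage of the large
category is its functoriality. By a theorem of Neeman
\cite[Theorem~1.5]{K}, every morphism $f\colon\bbX\to\bbY$ induces a
\emph{stable direct image} functor
$$\bfS f_*\colon\bfS(\bbX)\lto\bfS(\bbY).$$
In the introduction of \cite{K}, Krause raises the problem of deciding
when this functor is an equivalence. Our main result is a complete
solution. We write $\Sing\bbX$ for the set of points whose local ring
is singular, that is, not regular.

\begin{thm}\label{th:main}
Let $f\colon\bbX\to\bbY$ be a morphism of separated noetherian schemes.
\begin{enumerate}
\item The functor $\bfS f_*$ is fully faithful if and only if $f$ is
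injective on $\Sing\bbX$ and the homomorphism of completed local rings
$$\widehat\OO_{\bbY,f(x)}\lto\widehat\OO_{\bbX,x}$$
is an isomorphism for every $x\in\Sing\bbX$.
\item The functor $\bfS f_*$ is an equivalence if and only if the
conditions in \emph{(1)} hold and $f(\Sing\bbX)=\Sing\bbY$.
\end{enumerate}
\end{thm}

The morphism need not be of finite type or of finite Tor-dimension.
The schemes may have infinite Krull dimension, and their singular loci
need not be closed. Passing to compact objects gives a statement about
the classical functors between singularity categories.

\begin{cor}\label{co:sg}
Suppose in addition that $f$ has finite Tor-dimension.
\begin{enumerate}
\item The functor $\bfL f^*\colon\bfD_\sg(\bbY)\to\bfD_\sg(\bbX)$ is
an equivalence up to direct summands if and only if $f$ satisfies the
conditions of Theorem~\ref{th:main}\emph{(2)}.
\item Let $f$ be proper. Then $\bfR
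f_*\colon\bfD_\sg(\bbX)\to\bfD_\sg(\bbY)$ is fully faithful if and
only if $f$ satisfies the conditions of
Theorem~\ref{th:main}\emph{(1)}. It is an equivalence up to direct
summands if and only if $f$ satisfies those of
Theorem~\ref{th:main}\emph{(2)}.
\end{enumerate}
\end{cor}

Earlier work on this question provides sufficient conditions. Orlov
\cite{O1} showed that the singularity category does not change when a
scheme is replaced by an open neighbourhood of its singular locus, and
Krause proved the same for the stable derived category
\cite[Theorem~1.6]{K}; see also \cite{C1}. Keller, Murfet, and Van den
Bergh treated the completion of an isolated singularity
\cite[Proposition~A.1]{KMV}. The closest result is Orlov's theorem
that the idempotent completion of $\bfD_\sg(\bbX)$ depends only on the
formal completion along the singular locus, for schemes of finite
dimension with enough locally free sheaves \cite{O3}. For
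homomorphisms of noncommutative rings there are sufficient conditions
due to Chen \cite{C2} and to Oppermann, Psaroudakis, and Stai
\cite{OPS}.

The `if' parts of Theorem~\ref{th:main} extend the geometric results
just mentioned. The `only if' parts are the main contribution of this
paper. For varieties they say that the Nisnevich neighbourhoods
considered in \cite{O3} account for all equivalences induced by
morphisms; see Corollary~\ref{co:nis}.

We do not classify abstract equivalences, and no such rigidity holds
for them. For example, Kn\"orrer periodicity \cite{Kn} changes the
dimension, and so does its generalization in \cite{O2}. Results that
recover geometry from an abstract equivalence, for special classes of
singularities, can be found in \cite{HK,Mat}.

The heart of the proof is a theorem in local algebra.

\begin{thm}\label{th:local}
Let $\phi\colon R\to S$ be a local homomorphism of commutative
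noetherian local rings, with $S$ singular. If
$\bfS\phi_*\colon\bfS(S)\to\bfS(R)$ is fully faithful, then $\phi$
induces an isomorphism $\widehat R\to\widehat S$.
\end{thm}

The difficulty is that $\bfS\phi_*$ is in general not compatible with
restriction of modules (Example~\ref{ex:zero}) and need not preserve
compact objects. So one cannot simply evaluate it on the residue
field. Instead, we apply full faithfulness to infinite coproducts.
This shows that the comparison map between the Yoneda algebras of the
two residue fields is bijective up to torsion. These algebras are Hopf
algebras, which leaves no room for torsion. The absence of torsion in
a single Yoneda algebra underlies a theorem of Martsinkovsky
\cite{Mar}, and it is used systematically by Avramov and Veliche
\cite{AV}; we borrow this idea from them.

The comparison up to torsion does not require commutativity. In
modular representation theory it leads to a different answer. Recall
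that a proper subgroup $L$ of a finite group $G$ of order divisible by
$p$ is \emph{strongly $p$-embedded} if it contains a Sylow
$p$-subgroup of $G$ and $L\cap gLg^{-1}$ has order prime to $p$ for
all $g\notin L$.

\begin{thm}\label{th:groups}
Let $G'\to G$ be a homomorphism of finite groups, and let $k$ be a
field whose characteristic $p$ divides $|G|$. The induced functor
$\bfS(kG)\to\bfS(kG')$ is fully faithful if and only if the kernel has
order prime to $p$ and the image is $G$ or strongly $p$-embedded.
\end{thm}

For the inclusion of a subgroup this is classical; the point is the
condition on the kernel.

The paper is organized as follows. Section~\ref{se:image} recalls the
stable direct image and shows that it localizes. The comparison up to
torsion is carried out in Section~\ref{se:comp}, and
Theorem~\ref{th:local} is proved in Section~\ref{se:local}. In
Section~\ref{se:sing} we prove Theorem~\ref{th:main}, and
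Section~\ref{se:sg} contains its consequences for singularity
categories. Finite groups are the subject of Section~\ref{se:groups}.

\section{The stable direct image}\label{se:image}

All schemes are separated and noetherian. We write $\bfK(\bbX)$ for the
homotopy category of complexes of injective objects in $\Qcoh\bbX$,
and $\bfD(\bbX)$ for the derived category of $\Qcoh\bbX$. For a
noetherian ring $\La$, not necessarily commutative, the categories
$\bfK(\La)$, $\bfD(\La)$, and $\bfS(\La)$ are defined in the same way
from $\La$-modules. We put
$$\Hom^*(Z,Z')=\bigoplus_{n\in\bbZ}\Hom(Z,\Si^nZ').$$
Elements of graded groups are always taken to be homogeneous.

We use the following results from \cite[Sections 2--5]{K}. They hold
for noetherian rings as well as for schemes.
\begin{enumerate}
\item[(K1)] The inclusion $I\colon\bfS(\bbX)\to\bfK(\bbX)$ and the
canonical functor $Q\colon\bfK(\bbX)\to\bfD(\bbX)$ have left adjoints
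$I_\la,Q_\la$ and right adjoints $I_\rho,Q_\rho$, forming a
recollement. Thus $Q_\la$ and $Q_\rho$ are fully faithful, and each
$Z$ in $\bfK(\bbX)$ sits in functorial exact triangles
$$I_\rho Z\to Z\to Q_\rho QZ\to\Si I_\rho Z,\qquad
Q_\la QZ\to Z\to I_\la Z\to\Si Q_\la QZ.$$
\item[(K2)] For a bounded below complex $M$, the object $iM:=Q_\rho M$
is an injective resolution, and
$\Hom(iM,Z)\cong\Hom_{\bfK(\Qcoh\bbX)}(M,Z)$ for $Z$ in $\bfK(\bbX)$.
Here $\bfK(\Qcoh\bbX)$ is the homotopy category of all complexes. The
category $\bfK(\bbX)$ is compactly generated, and $i$ identifies
$\bfD^b(\coh\bbX)$ with its compact objects. The essential image of
$Q_\la$ is the localizing subcategory generated by the objects $iP$
with $P$ perfect.
\item[(K3)] The category $\bfS(\bbX)$ is compactly generated. The
functor $M\mapsto sM:=I_\la iM$ identifies $\bfD_\sg(\bbX)$, up to
direct summands, with its compact objects.
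\end{enumerate}

The inclusion $\bfK(\bbY)\to\bfK(\Qcoh\bbY)$ has a left adjoint
$J_\la$, and the unit $Z\to J_\la Z$ is a quasi-isomorphism. For a
morphism $f\colon\bbX\to\bbY$ one defines
$$\hat\bfR f_*\colon\bfK(\bbX)\lto\bfK(\bbY),\qquad Z\mapsto J_\la f_*Z.$$
This exact functor preserves coproducts and acyclic complexes
\cite[Theorems~6.1 and 1.5]{K}, and $\bfS f_*$ is its restriction to
$\bfS(\bbX)$. By (K2) there is a natural isomorphism
\begin{equation}\label{eq:bounded}
\hat\bfR f_*(iM)\cong i(\bfR f_*M)\qquad\text{for $M$ bounded below.}
\end{equation}
For a homomorphism $\phi$ of noetherian rings, $\phi_*$ denotes
restriction of scalars, and $\hat\bfR\phi_*$ and $\bfS\phi_*$ are
defined in the same way.

Given $x\in\bbX$, let $j_x\colon\Spec\OO_{\bbX,x}\to\bbX$ be the
canonical morphism. It is flat and affine, and $j_x^*j_{x*}$ is
isomorphic to the identity. Hence $j_{x*}$ is exact and fully
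faithful, and it preserves injectives and coproducts. Applied
termwise, it gives fully faithful functors
$\bfK(\OO_{\bbX,x})\to\bfK(\bbX)$ and
$\bfS(\OO_{\bbX,x})\to\bfS(\bbX)$.

\begin{lem}\label{le:localize}
Let $x\in\bbX$ and $y=f(x)$, and let
$\phi\colon\OO_{\bbY,y}\to\OO_{\bbX,x}$ be the induced homomorphism.
Then $\hat\bfR f_*\circ j_{x*}\cong j_{y*}\circ\hat\bfR\phi_*$. In
particular, if $\bfS f_*$ is fully faithful, then so is $\bfS\phi_*$.
\end{lem}
\begin{proof}
For $Z$ in $\bfK(\OO_{\bbX,x})$, the unit of $J_\la$ gives a map
$$f_*j_{x*}Z=j_{y*}\phi_*Z\lto j_{y*}J_\la\phi_*Z.$$
Its target has injective terms, so it induces a natural map $\hat\bfR
f_*j_{x*}Z\to j_{y*}\hat\bfR\phi_*Z$. If $Z$ is bounded below, both
sides are injective resolutions of $f_*j_{x*}Z$, and the map is
invertible. The objects for which it is invertible form a localizing
subcategory. This contains the compact objects, and hence all objects.
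\end{proof}

The analogue of (\ref{eq:bounded}) with $s$ in place of $i$ fails.

\begin{exm}\label{ex:zero}
Let $k$ be a field, and let $\phi$ be the surjection from
$R=k[t]/(t^3)$ to $S=k[t]/(t^2)$. The object $sk$ of $\bfS(S)$ is the
complex
$$\cdots\xto{t}S\xto{t}S\xto{t}\cdots.$$
It is the homotopy colimit of its bounded below truncations $ik\to\Si
ik\to\Si^2ik\to\cdots$. The product of two elements of $\Ext^1_R(k,k)$
is zero, so $\bfS\phi_*(sk)=0$. On the other hand, $s(\phi_*k)\neq0$.
\end{exm}

\section{A comparison up to torsion}\label{se:comp}

In this section we fix a noetherian ring $\La$ and a finitely
generated $\La$-module $M$. We put
$$U=\Ext^*_\La(M,M)=\Hom^*(iM,iM)$$
and denote by $\sigma\colon iM\to sM$ the canonical map. An element
$x$ of a graded left $U$-module is \emph{torsion} if $U^{\geqslant
d}x=0$ for some $d$. We also fix a triangulated category $\T$ with
coproducts and an exact functor
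$$F\colon\bfK(\La)\lto\T$$
that preserves coproducts.

The first lemma is a variant of an observation on bounded cohomology
in \cite[Section~1]{AV}.

\begin{lem}\label{le:torsion}
Let $C$ be a compact object of $\T$. Then the kernel and the cokernel
of the map of left $U$-modules
$$\Hom^*(C,FiM)\lto\Hom^*(C,FsM)$$
induced by $\sigma$ consist of torsion elements.
\end{lem}
\begin{proof}
The triangle $Q_\la M\to iM\to sM\to\Si Q_\la M$ is functorial in $M$.
So it suffices to show that every $x\in\Hom^*(C,FQ_\la M)$ is torsion.
Choose a projective resolution of $M$, and let $P_j$ be its subcomplex
formed by the terms of degree at least $-j$. In $\bfD(\La)$, the
module $M$ is the homotopy colimit of the $P_j$. The functor $FQ_\la$
is exact and preserves coproducts, and $C$ is compact. Hence $x$
factors through $FQ_\la P_j$ for some $j$. For $d>j$, the composite of
$P_j\to M$ with any map $M\to\Si^dM$ is zero. Thus $U^dx=0$ for $d>j$.
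\end{proof}

The next proposition is the key step. Its hypothesis concerns only
acyclic complexes, but its conclusion concerns maps out of $iM$.

\begin{prop}\label{pr:comp}
Suppose that the restriction of $F$ to $\bfS(\La)$ is fully faithful.
Let $H$ be an object of $\bfS(\La)$, and let $u_1,u_2,\ldots$ be
elements of $U$ of strictly increasing degrees.
\begin{enumerate}
\item If $\alpha\in\Hom^*(iM,H)$ satisfies $F\alpha=0$, then
$\alpha\circ u_n=0$ for $n\gg0$.
\item Let $\zeta\in\Hom^*(FiM,FH)$, and let $\iota\colon C\to FiM$ be
a map from a compact object. Then for each $n\gg0$ there is
$\theta_n\in\Hom^*(iM,H)$ with
$$\zeta\circ Fu_n\circ\iota=F\theta_n\circ\iota.$$
\end{enumerate}
\end{prop}
\begin{proof}
The functor $F$ has a right adjoint $F_\rho$ by Brown representability
\cite[Theorem~4.1]{N}. Put $V=QF_\rho F$. For $A,B$ in $\bfS(\La)$,
the unit $B\to F_\rho FB$ induces a map
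$$\Hom(A,B)\lto\Hom(A,F_\rho FB)\cong\Hom(FA,FB),$$
which is bijective by hypothesis. So the unit identifies $B$ with
$I_\rho F_\rho FB$, and (K1) gives an exact triangle
$$B\lto F_\rho FB\lto Q_\rho VB\lto\Si B$$
that is functorial in $B$. Applying $\Hom(Z,-)$, we get an exact
sequence
\begin{multline}\label{eq:les}
\Hom(QZ,\Si^{-1}VB)\xto{\delta}\Hom(Z,B)\xto{F}\Hom(FZ,FB)\\
\xto{\gamma}\Hom(QZ,VB)\xto{\partial}\Hom(Z,\Si B),
\end{multline}
natural in $Z\in\bfK(\La)$ and $B\in\bfS(\La)$.

After shifting $H$, we may assume that $\alpha$, respectively $\zeta$,
has degree zero. Let $d_n$ be the degree of $u_n$, and put
$$M_n=\Si^{d_n}M,\qquad H_n=\Si^{d_n}H,\qquad H_\infty=\coprod_nH_n.$$
Denote by $\varepsilon_n\colon H_n\to H_\infty$ the inclusions and by
$\pi_n\colon H_\infty\to H_n$ the projections.

We claim that for any $e\in\bbZ$ and any maps $b_n\colon
M_n\to\Si^eVH_n$ in $\bfD(\La)$, there is a map $b\colon
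M\to\Si^eVH_\infty$ with
\begin{equation}\label{eq:b}
\Si^eV\pi_n\circ b=b_n\circ u_n\qquad\text{for all }n.
\end{equation}
Indeed, the complexes $M_n$ are concentrated in distinct degrees, so
their coproduct in $\bfD(\La)$ is also their product. The $u_n$
therefore define a map $M\to\coprod_nM_n$. Let $b$ be its composite
with the map $\coprod_nM_n\to\Si^eVH_\infty$ whose restriction to
$M_n$ is $\Si^eV\varepsilon_n\circ b_n$. Then (\ref{eq:b}) holds
because $V$ is additive. We do not need $V$ to preserve coproducts.

(1) Put $\alpha_n=\Si^{d_n}\alpha\colon iM_n\to H_n$. Since
$F\alpha_n=0$, we have $\alpha_n=\delta(b_n)$ for some $b_n\colon
M_n\to\Si^{-1}VH_n$. Choose $b$ as in (\ref{eq:b}). By the naturality
of (\ref{eq:les}), the map $\delta(b)\colon iM\to H_\infty$ has
components
$$\pi_n\circ\delta(b)=\delta(b_n\circ u_n)=\alpha_n\circ u_n.$$
Almost all of them vanish, because $iM$ is compact.

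(2) Put $\zeta_n=\Si^{d_n}\zeta\colon FiM_n\to FH_n$ and
$b_n=\gamma(\zeta_n)$. Choose $b$ as in (\ref{eq:b}). The components
of $\partial(b)\colon iM\to\Si H_\infty$ are
$$\partial(b_n\circ u_n)=\partial\gamma(\zeta_n\circ Fu_n)=0.$$
Since $iM$ is compact, it follows that $\partial(b)=0$. Thus
$b=\gamma(\xi)$ for some $\xi\colon FiM\to FH_\infty$. Now
$$\gamma(F\pi_n\circ\xi)=b_n\circ u_n=\gamma(\zeta_n\circ Fu_n),$$
so there are maps $\theta_n\colon iM\to H_n$ with
$$\zeta_n\circ Fu_n=F\theta_n+F\pi_n\circ\xi.$$
Finally, $F\pi_n\circ\xi\circ\iota=0$ for almost all $n$, because $C$
is compact and $FH_\infty=\coprod_nFH_n$.
\end{proof}

\section{Local homomorphisms}\label{se:local}

In this section we prove Theorem~\ref{th:local}. We begin with two
known facts about Hopf algebras. A graded algebra $A$ over a field is
\emph{connected} if it vanishes in negative degrees and $A^0$ is the
ground field.

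\begin{lem}\label{le:hopf}
Let $A$ be a connected graded Hopf algebra over a field.
\begin{enumerate}
\item Suppose that $A$ is non-zero in infinitely many degrees. If $x$
is a non-zero element of a free graded left $A$-module, then $Ax$ is
non-zero in infinitely many degrees. The same holds for right modules.
\item If $A$ is a Hopf subalgebra of a connected graded Hopf algebra
$B$, then $B$ and $B/A$ are free as graded left and as graded right
$A$-modules.
\end{enumerate}
\end{lem}
\begin{proof}
By passing to opposite algebras, it suffices to treat left modules.

(1) Taking a non-zero coordinate, we may assume $x\in A$. Let $\Delta$
be the comultiplication. For $a\in A$, the difference
$\Delta(a)-a\otimes1$ is a sum of tensors whose first factor has
degree less than $\deg a$. By induction on this degree, $A\otimes
A=(1\otimes A)\Delta(A)$. Suppose that $Ax\subseteq A^{\leqslant d}$.
Then
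$$(A\otimes A)\Delta(x)=(1\otimes A)\Delta(Ax)\subseteq
A^{\leqslant d}\otimes A.$$
But the component of $(a\otimes1)\Delta(x)$ of bidegree $(\deg a,\deg
x)$ is $a\otimes x$. Hence $A=A^{\leqslant d}$, a contradiction.

(2) The module $B$ is free by \cite[Theorem~4.4]{MM}. A homogeneous
basis has exactly one element of degree zero, and this element
generates $A$. So $B/A$ is free.
\end{proof}

Let $(R,\fm,k)$ be a commutative noetherian local ring. The Yoneda
algebra $\Ext^*_R(k,k)$ is a connected graded Hopf algebra over $k$,
whose comultiplication is dual to the homology product on
$\Tor^R_*(k,k)$; see \cite[Chapter~II]{GL} or \cite[Section~10]{A}. It
is non-zero in infinitely many degrees if and only if $R$ is singular.

Part (1) of the next lemma is Martsinkovsky's theorem \cite{Mar}, and
the proof follows \cite{AV}. A module is \emph{$\fm$-torsion} if each
element is killed by a power of $\fm$.

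\begin{lem}\label{le:mart}
Let $(R,\fm,k)$ be a singular local ring.
\begin{enumerate}
\item The map $\Ext^*_R(k,k)\to\Hom^*(ik,sk)$ sending $u$ to
$\sigma\circ u$ is injective.
\item There is a complex $B$ in $\bfS(R)$ with $\fm$-torsion terms
such that $H^*\Hom_R(k,B)\neq0$. In particular, $B$ is not
contractible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The kernel is torsion by Lemma~\ref{le:torsion}, applied to the
identity functor and $C=ik$. It is zero by Lemma~\ref{le:hopf}(1).

(2) Let $B$ be the $\fm$-torsion subcomplex of $sk$. Its terms are
injective. For all $n$ and all $j>0$, the module $H^nB$ is the $j$th
local cohomology module of the cycles of $sk$ in degree $n-j$. Taking
$j>\dim R$ shows that $B$ is acyclic. Finally,
$\Hom_R(k,B)=\Hom_R(k,sk)$, and this complex has non-zero cohomology
by (1) and (K2).
\end{proof}

Now fix a local homomorphism $\phi\colon(R,\fm,k)\to(S,\fn,l)$ and put
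$$U=\Ext^*_S(l,l),\qquad E=l\otimes_k\Ext^*_R(k,k).$$
Since $k$ has a resolution by finitely generated free $R$-modules, we
have $E\cong\Ext^*_R(k,l)$.

We need to view $E$ as a subalgebra of $\Ext^*_R(l,l)$. The $R$-module
$l=l\otimes_kk$ is a coproduct of copies of $k$. Letting $l$ act on
the first factor and $\Ext^*_R(k,k)$ on the second gives an algebra
homomorphism $E\to\Ext^*_R(l,l)$. Its composite with restriction along
$k\to l$ is the isomorphism $E\cong\Ext^*_R(k,l)$. Moreover, an
element of $\Ext^*_R(l,l)$ that commutes with $l$ is determined by its
restriction along $k\to l$. So $E$ is identified with the centralizer
of $l$ in $\Ext^*_R(l,l)$. Restriction of scalars $U\to\Ext^*_R(l,l)$
has its image in this centralizer, and we obtain a homomorphism of
graded $l$-algebras
$$r\colon U\lto E.$$
It is the $l$-dual of the natural map
$l\otimes_k\Tor^R_*(k,k)\to\Tor^S_*(l,l)$, which respects homology
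products. Hence $r$ is a homomorphism of Hopf algebras.

\begin{prop}\label{pr:yoneda}
If $S$ is singular and $\bfS\phi_*$ is fully faithful, then $r$ is
bijective.
\end{prop}
\begin{proof}
We apply Section~\ref{se:comp} with $\La=S$, $M=l$, and
$F=\hat\bfR\phi_*$. By (\ref{eq:bounded}), the object $Fil$ is an
injective resolution of $l$ over $R$. So $E$ is a subalgebra of
$\Hom^*(Fil,Fil)$, and $Fu=r(u)$ for $u\in U$. Let $C$ be an injective
resolution of $k$ over $R$, and let $\iota\colon C\to Fil$ be induced
by $k\to l$. Then $C$ is compact, and $e\mapsto e\circ\iota$
identifies $E$ with $\Hom^*(C,Fil)$.

Suppose that $r(u)=0$ for some $u\neq0$. By Lemma~\ref{le:hopf}(1)
there are $u_n\in U$ of strictly increasing degrees with $uu_n\neq0$.
Proposition~\ref{pr:comp}(1), applied to $\alpha=\sigma\circ u$, gives
$\sigma\circ uu_n=0$ for $n\gg0$. This contradicts
Lemma~\ref{le:mart}(1). Thus $r$ is injective.

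By Lemma~\ref{le:hopf}, the modules $E$ and $E/r(U)$ are free over $U$
on either side, and they have no non-zero torsion elements. So
Lemma~\ref{le:torsion} shows that the map of left $U$-modules
$$c\colon E\lto\Hom^*(C,Fsl),\qquad e\mapsto F\sigma\circ e\circ\iota,$$
is injective.

Suppose that there is an element $z\in E\setminus r(U)$. Since
$E/r(U)$ is a free right module, there are $u_n\in U$ of strictly
increasing degrees such that
\begin{equation}\label{eq:notin}
z\,r(u_n)\notin r(U)\qquad\text{for all }n.
\end{equation}
Apply Proposition~\ref{pr:comp}(2) to $\zeta=F\sigma\circ z$. We obtain
an index $n$ and an element $\theta\in\Hom^*(il,sl)$ with
$$c(z\,r(u_n))=F\theta\circ\iota.$$
By Lemma~\ref{le:torsion} for the identity functor, the class of
$\theta$ modulo $\sigma\circ U$ is torsion. So for every $v\in U$ of
sufficiently large degree there is $w\in U$ with
$s(v)\circ\theta=\sigma\circ w$. Then
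$$c\bigl(r(v)\,z\,r(u_n)\bigr)=F(s(v)\circ\theta)\circ\iota
=F(\sigma\circ w)\circ\iota=c(r(w)).$$
As $c$ is injective, $r(v)\,z\,r(u_n)$ lies in $r(U)$. Thus the class
of $z\,r(u_n)$ in the left module $E/r(U)$ is torsion, and hence zero.
This contradicts (\ref{eq:notin}).
\end{proof}

The Yoneda algebras do not detect an extension of residue fields, so
one more step is needed.

\begin{proof}[Proof of Theorem~\ref{th:local}]
Under the isomorphism
$$E\cong\Ext^*_R(k,l)\cong\Ext^*_S(S\otimes^{\bfL}_Rk,l),$$
the map $r$ is induced by the augmentation $S\otimes^{\bfL}_Rk\to l$.
The cone $N$ of the augmentation is bounded above and has finitely
generated cohomology modules. By Proposition~\ref{pr:yoneda} we have
$\Ext^*_S(N,l)=0$, so the minimal free resolution of $N$ is zero.
Hence $\fm S=\fn$ and $\Tor^R_1(S,k)=0$. The local criterion for
flatness shows that $\phi$ is flat. The ring $R$ is singular, since
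$E\cong U$.

Next we show that $k=l$. As $\phi$ is flat, $\phi_*$ preserves
injectives, and $\bfS\phi_*$ is just restriction of scalars. Take $B$
as in Lemma~\ref{le:mart}(2), and consider the acyclic complex
$H=S\otimes_RB$. Each $H^n$ is $\fn$-torsion, and
$$\Ext^1_S(l,H^n)\cong S\otimes_R\Ext^1_R(k,B^n)=0.$$
So $H^n$ is injective, and $H$ belongs to $\bfS(S)$.

Choose a subset $\Omega\subseteq S$ that contains $1$ and maps
bijectively onto a $k$-basis of $l$. The map $R^{(\Omega)}\to S$ of
flat $R$-modules becomes bijective after tensoring with $k$. The same
is then true for every module of finite length, and hence for every
$\fm$-torsion module. Thus $\phi_*H\cong B^{(\Omega)}$, and the
canonical map $\eta\colon B\to\phi_*H$ is the inclusion of the summand
indexed by $1$. Let $e$ be the endomorphism of $\phi_*H$ that projects
onto this summand. Since $\bfS\phi_*$ is full, we have $e=\phi_*e'$ in
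$\bfK(R)$ for some endomorphism $e'$ of $H$ in $\bfK(S)$. The
adjunction isomorphism
$$\Hom_{\bfK(S)}(H,H)\cong\Hom_{\bfK(R)}(B,\phi_*H)$$
sends $e'$ to $e\circ\eta=\eta$, which is also the image of the
identity. So $e'$ is the identity, and $e$ is the identity in
$\bfK(R)$. Therefore $B^{(\Omega\setminus\{1\})}$ is contractible.
Since $B$ is not, we get $\Omega=\{1\}$, that is, $k=l$.

We have just seen that $R\to S$ becomes bijective after tensoring with
any module of finite length. So $R/\fm^n\to S/\fn^n$ is bijective for
all $n$, and $\widehat R\cong\widehat S$.
\end{proof}

\section{Injective sheaves on the singular locus}\label{se:sing}

We return to schemes and prove Theorem~\ref{th:main}. For $x\in\bbX$,
let $E(x)$ be the direct image under $j_x$ of the injective hull of
the residue field $k(x)$ over $\OO_{\bbX,x}$. Every injective object
of $\Qcoh\bbX$ is a coproduct of such sheaves \cite[Chapter~VI]{G}.
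The stalk $E(x)_{x'}$ is that injective hull if $x'$ is a
specialization of $x$, and is zero otherwise. If $A_x=0$, then
$\Hom(A,E(x))=0$.

Call an injective sheaf \emph{singular} if it is a coproduct of
sheaves $E(x)$ with $x\in\Sing\bbX$. Its stalks at regular points
vanish, because $\Sing\bbX$ is closed under specialization.

\begin{lem}\label{le:minimal}
Every object of $\bfS(\bbX)$ is isomorphic to a complex of singular
injective sheaves.
\end{lem}
\begin{proof}
By \cite[Lemma~B.1 and Proposition~B.2]{K}, we may represent the
object by a complex $H$ that has no non-zero contractible direct
summand. Decompose each term of $H$ into sheaves $E(x')$, and suppose
that $E(x)$ occurs for a regular point $x$.

The functor $T=\Hom_{\OO_{\bbX,x}}(k(x),(-)_x)$ preserves coproducts.
It sends $E(x)$ to $k(x)$ and every other $E(x')$ to zero. So $TH$ is
a non-zero complex. It is acyclic, because $H_x$ is an acyclic complex
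of injective modules over a regular local ring and hence contractible.
Thus $TH$ has a non-zero differential, and some component
$$E(x)\lto H^n\lto H^{n+1}\lto E(x)$$
of the differential of $H$ acts non-trivially on $k(x)$. This
component is invertible, since the endomorphism ring of $E(x)$ is the
local ring $\widehat\OO_{\bbX,x}$. So $H$ has a contractible direct
summand $E(x)\xto{\sim}E(x)$, a contradiction.
\end{proof}

\begin{lem}\label{le:counit}
Suppose that $f\colon\bbX\to\bbY$ satisfies the conditions of
Theorem~\ref{th:main}\emph{(1)}.
\begin{enumerate}
\item We have $f_*E(x)\cong E(f(x))$ for all $x\in\Sing\bbX$.
\item For every singular injective sheaf $A$ on $\bbX$, the counit
$f^*f_*A\to A$ is bijective on the stalks at all singular points.
\item The functor $f_*$ is fully faithful on singular injective
sheaves.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The injective hull of the residue field of a local ring depends
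only on the completion.

(2) We may assume that $A=E(x)$ with $x$ singular. Put $y=f(x)$. Fix
$x'\in\Sing\bbX$, and put $y'=f(x')$, $R=\OO_{\bbY,y'}$, and
$S=\OO_{\bbX,x'}$. The map $R\to S$ is faithfully flat, since it
induces an isomorphism of completions. If $y'$ is not a specialization
of $y$, then $x'$ is not a specialization of $x$, and both stalks at
$x'$ vanish.

Otherwise $y$ corresponds to a prime $\fp$ of $R$. The ring $R_\fp$ is
singular, as it has the same completion as $\OO_{\bbX,x}$. By faithful
flatness there is a prime $\fq$ of $S$ over $\fp$. For each such
prime, $R_\fp\to S_\fq$ is flat and local, so $S_\fq$ is singular.
Since $f$ is injective on $\Sing\bbX$, the prime $\fq$ is unique and
corresponds to $x$. So for $n\geqslant1$ the ring $S_\fp/\fp^nS_\fp$
has only one prime, and
$$S_\fp/\fp^nS_\fp=S_\fq/\fp^nS_\fq\cong R_\fp/\fp^nR_\fp.$$
The module $N=(f_*E(x))_{y'}=E(x)_{x'}$ is a $\fp$-torsion
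$R_\fp$-module. Hence the canonical map $N\to S\otimes_RN$ is
bijective. The stalk of the counit at $x'$ is a left inverse of this
map, so it is bijective too.

(3) Let $A,A'$ be singular injective sheaves. By (2), the kernel and
the cokernel of $f^*f_*A\to A$ admit no non-zero map to $E(x)$ for
singular $x$, and hence none to $A'$. Since $A'$ is injective, the map
$$\Hom(A,A')\lto\Hom(f^*f_*A,A')\cong\Hom(f_*A,f_*A')$$
is bijective.
\end{proof}

\begin{prop}\label{pr:suff}
Suppose that $f$ satisfies the conditions of
Theorem~\ref{th:main}\emph{(1)}. Then $\bfS f_*$ is fully faithful. Up
to isomorphism, its image consists of the acyclic complexes whose
terms are coproducts of sheaves $E(y)$ with $y\in f(\Sing\bbX)$.
\end{prop}
\begin{proof}
By Lemma~\ref{le:minimal}, it suffices to consider acyclic complexes
$H$ of singular injective sheaves. By Lemma~\ref{le:counit}(1), the
terms of $f_*H$ have the stated form. In particular they are
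injective, so $\bfS f_*H=f_*H$. Full faithfulness now follows from
Lemma~\ref{le:counit}(3).

Conversely, let $B$ be an acyclic complex on $\bbY$ with terms of the
stated form. By Lemma~\ref{le:counit}(1) and (3), there is a complex
$H$ of singular injective sheaves with $f_*H\cong B$. Its stalks at
regular points vanish. At a singular point $x$,
Lemma~\ref{le:counit}(2) gives
$$H_x\cong\OO_{\bbX,x}\otimes_{\OO_{\bbY,f(x)}}B_{f(x)},$$
and this is acyclic by flatness. So $H$ belongs to $\bfS(\bbX)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) The conditions are sufficient by Proposition~\ref{pr:suff}. Now
suppose that $\bfS f_*$ is fully faithful. By Lemma~\ref{le:localize}
and Theorem~\ref{th:local}, the morphism $f$ induces an isomorphism of
completed local rings at every singular point of $\bbX$.

Suppose that two distinct singular points $x,x'$ have the same image
$y$. We may assume that $x'$ is not a specialization of $x$. The ring
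$\OO_{\bbY,y}$ is singular; choose a complex $B$ over it as in
Lemma~\ref{le:mart}(2). Its terms are torsion modules, so $B$ is a
complex of injective modules over the completion. Therefore we may
regard it as a non-zero object of $\bfS(\OO_{\bbX,x})$ and also of
$\bfS(\OO_{\bbX,x'})$. We have
$$\bfS f_*(j_{x*}B)\cong j_{y*}B\cong\bfS f_*(j_{x'*}B),$$
and so $j_{x*}B\cong j_{x'*}B$ in $\bfS(\bbX)$. But the stalk at $x'$
of the first complex is zero, while that of the second is not
contractible. This contradiction shows that $f$ is injective on
$\Sing\bbX$.

(2) We may assume that the conditions in (1) hold; they imply
$f(\Sing\bbX)\subseteq\Sing\bbY$. If equality holds, then $\bfS f_*$
is essentially surjective, by Proposition~\ref{pr:suff} and
Lemma~\ref{le:minimal} for $\bbY$. Otherwise choose a singular point
$y$ outside $f(\Sing\bbX)$. The functor
$$Z\mapsto H^*\Hom_{\OO_{\bbY,y}}(k(y),Z_y)$$
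vanishes on the image of $\bfS f_*$, by Proposition~\ref{pr:suff}. It
does not vanish on $j_{y*}B$, where $B$ is as in
Lemma~\ref{le:mart}(2). So $\bfS f_*$ is not an equivalence.
\end{proof}

\section{Singularity categories}\label{se:sg}

We now pass to compact objects, using the following standard
consequence of d\'evissage. Suppose an exact functor between compactly
generated triangulated categories preserves coproducts and compact
objects. Then it is fully faithful, or an equivalence, if and only if
its restriction to the subcategories of compact objects is.

\begin{lem}\label{le:compact}
Let $f\colon\bbX\to\bbY$ have finite Tor-dimension.
\begin{enumerate}
\item The functor $\bfS f_*$ has a left adjoint $\bfS f^*$, and $\bfS
f^*\circ s\cong s\circ\bfL f^*$ on $\bfD^b(\coh\bbY)$.
\item If $f$ is proper, then $\bfS f_*\circ s\cong s\circ\bfR f_*$ on
$\bfD^b(\coh\bbX)$.
\end{enumerate}
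\end{lem}
\begin{proof}
(1) Let $M$ be in $\bfD^b(\coh\bbY)$; then $\bfL f^*M$ belongs to
$\bfD^b(\coh\bbX)$. By (\ref{eq:bounded}), the unit $M\to\bfR f_*\bfL
f^*M$ gives a map $iM\to\hat\bfR f_*(i\bfL f^*M)$. This induces a
natural map
$$\Hom(i\bfL f^*M,Z)\lto\Hom(iM,\hat\bfR f_*Z)$$
for $Z$ in $\bfK(\bbX)$. It is bijective for compact $Z$, by the usual
adjunction. Both sides are homological functors of $Z$ that preserve
coproducts, so it is bijective for all $Z$. For acyclic $Z$ this reads
$$\Hom(s\bfL f^*M,Z)\cong\Hom(sM,\bfS f_*Z).$$
The objects $sM$ generate $\bfS(\bbY)$, so $\bfS f_*$ preserves
products. It therefore has a left adjoint \cite[Proposition~3.3]{K},
and the last isomorphism identifies the value of this adjoint on $sM$.

(2) In this case $\bfR f_*$ preserves perfect complexes, as well as
bounded complexes with coherent cohomology. By (K2) and
(\ref{eq:bounded}), the functor $\hat\bfR f_*$ maps the essential
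image of $Q_\la$ into the essential image of $Q_\la$, on which $I_\la$
vanishes. Applying $I_\la\hat\bfR f_*$ to the triangle $Q_\la M\to
iM\to sM\to\Si Q_\la M$ gives the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:sg}]
By (K3) and Lemma~\ref{le:compact}(1), the functor $\bfL f^*$ on
singularity categories is an equivalence up to direct summands if and
only if $\bfS f^*$ is an equivalence. This holds if and only if its
right adjoint $\bfS f_*$ is an equivalence. If $f$ is proper, then by
Lemma~\ref{le:compact}(2) the functor $\bfS f_*$ preserves compact
objects and restricts to $\bfR f_*$ on singularity categories. Both
parts now follow from Theorem~\ref{th:main}.
\end{proof}

For varieties the answer takes a familiar form. A \emph{Nisnevich
neighbourhood} of a closed subscheme $W\subseteq\bbY$ is an \'etale
morphism $\bbX'\to\bbY$ such that $\bbX'\times_\bbY W\to W$ is an
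isomorphism.

\begin{cor}\label{co:nis}
Let $f\colon\bbX\to\bbY$ be of finite type, and suppose that
$W=\Sing\bbY$ is closed; give it the reduced structure. Then $\bfS
f_*$ is an equivalence if and only if some open subscheme
$\bbX'\subseteq\bbX$ containing $\Sing\bbX$ is a Nisnevich
neighbourhood of $W$.
\end{cor}
\begin{proof}
A morphism of finite type induces an isomorphism of completed local
rings at $x$ if and only if it is \'etale at $x$ with trivial residue
field extension. Moreover, under an \'etale morphism the singular
locus is the preimage of the singular locus. So the condition is
sufficient by Theorem~\ref{th:main}. Conversely, suppose that $\bfS
f_*$ is an equivalence, and let $\bbX'$ be the open set on which $f$
is \'etale. By Theorem~\ref{th:main} it contains $\Sing\bbX$, and the
\'etale morphism $\bbX'\times_\bbY W\to W$ is bijective with trivial
residue field extensions. Such a morphism is an isomorphism.
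\end{proof}

\begin{exm}
Let $\phi\colon R\to\widehat R$ be the completion of a local ring.
Every singular prime of $R$ lies under a singular prime of $\widehat
R$. So Theorem~\ref{th:main} shows that $\bfS\phi_*$ is an equivalence
as soon as it is fully faithful. This happens if $\widehat R$ has an
isolated singularity. It fails for $R=\mathbb
C[x,y,z]_{(x,y,z)}/(z^2)$. Here every prime is singular, and two
primes of $\widehat R$ lie over $(z,y^2-x^2-x^3)$.
\end{exm}

\section{Homomorphisms of finite groups}\label{se:groups}

Let $G'\to G$ be a homomorphism of finite groups with kernel $N$ and
image $L$, and let $k$ be a field whose characteristic $p$ divides
$|G|$. We write $\phi\colon kG'\to kG$ and
$$r\colon H^*(G,k)\lto H^*(G',k)$$
for the induced maps. Taking cycles in degree zero identifies
$\bfS(kG)$ with the stable category of all $kG$-modules
\cite[Theorem~8.2]{K}.

In place of Lemma~\ref{le:hopf} we use two classical theorems. By
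Evens \cite{E}, the cohomology ring of a subgroup is a finitely
generated module over the cohomology ring of the whole group. By
Quillen \cite{Q}, a cohomology class is nilpotent if its restriction
to every elementary abelian $p$-subgroup is nilpotent. Applying the
first theorem to a subgroup of order $p$, we find a class $u\in
H^*(G,k)$ of positive even degree that is not nilpotent.

\begin{lem}\label{le:groups}
Suppose that $\bfS\phi_*$ is fully faithful. Then $r(u)$ is not
nilpotent, and for every $z\in H^*(G',k)$ there is an $n$ such that
$r(u)^nz$ lies in the image of $r$.
\end{lem}
\begin{proof}
We apply Section~\ref{se:comp} with $\La=kG$, $M=k$,
$F=\hat\bfR\phi_*$, and $u_n=u^n$. The object $C=Fik$ is compact, and
we take $\iota$ to be its identity.

If $r(u)^m=0$, then $\sigma\circ u^{m+n}=0$ for $n\gg0$, by
Proposition~\ref{pr:comp}(1). Lemma~\ref{le:torsion} then shows that
$u$ is nilpotent, a contradiction.

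Given $z$, Proposition~\ref{pr:comp}(2) yields $F\sigma\circ
z\,r(u)^n=F\theta$ for some $n$ and some $\theta\in\Hom^*(ik,sk)$. By
Lemma~\ref{le:torsion} for the identity functor, we have
$s(u^a)\circ\theta=\sigma\circ w$ for some $a$ and some $w\in
H^*(G,k)$. As $r(u)$ is central, it follows that
$$F\sigma\circ\bigl(r(u)^{a+n}z-r(w)\bigr)=0.$$
By Lemma~\ref{le:torsion} for $F$, the element in brackets is killed
by a power of $r(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:groups}]
Suppose first that $\bfS\phi_*$ is fully faithful and that $p$ divides
$|N|$. By Lemma~\ref{le:groups} and Quillen's theorem, there is an
elementary abelian $p$-subgroup $A\subseteq G'$ on which $r(u)$ is not
nilpotent. The $p$-group $A$ normalizes a Sylow $p$-subgroup of $N$,
and so it centralizes an element of order $p$ in $N$. Adjoining this
element to $A$, we may assume $A\cap N\neq1$.

Let $P$ be the quotient of $H^*(A,k)$ by its nilradical. This is a
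polynomial ring in $d$ variables, where $d$ is the rank of $A$. By
Evens' theorem, the image of $H^*(G',k)$ in $P$ has transcendence
degree $d$ over $k$. The map $H^*(G,k)\to P$ factors through
$H^*(A/(A\cap N),k)$, so its image has transcendence degree less than
$d$. But the two images have the same field of fractions, by
Lemma~\ref{le:groups} and because $r(u)$ is non-zero in $P$. This is a
contradiction.

So we may assume that $|N|$ is prime to $p$; the rest of the argument
is classical. Now $\phi_*$ preserves injectives, and $\bfS\phi_*$ is
the restriction functor between stable module categories. Inflation
from $L$ to $G'$ is fully faithful on these categories, because $kL$
is a direct factor of the algebra $kG'$. Restriction from $G$ to $L$
is fully faithful if and only if the counit $k[G/L]\otimes_kM\to M$ is
a stable isomorphism for every $M$. This means that the kernel $W$ of
the augmentation $k[G/L]\to k$ is projective.

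If $W$ is projective, then $p$ divides $[G:L]-1$, so $L$ contains a
Sylow $p$-subgroup $D$ of $G$. Given such a subgroup $D\subseteq L$,
the restriction of $W$ to $D$ is the permutation module on the cosets
different from $L$. So $W$ is projective if and only if $D\cap
gLg^{-1}=1$ for all $g\notin L$. Every element of order $p$ in $L$ is
conjugate in $L$ to an element of $D$. Hence the last condition says
that $L=G$ or that $L$ is strongly $p$-embedded.
\end{proof}

\end{document}
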